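\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=24mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Var}{Var}

\title{The Reliability Function of\\Multidimensional Spatially Coupled Codes over BMS Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine the reliability function of spatially coupled encoders in every dimension $d\geq2$ over every binary memoryless symmetric (BMS) channel. When each transmitted bit depends only on message bits within distance $w$, the least bit-error probability is $Z^{(1/2+o(1))(2w+1)^d}$ at every positive rate below capacity, where $Z$ is the Bhattacharyya parameter. The exponent per constraint length therefore keeps its zero-rate value up to capacity, where the exponents of block codes and one-dimensional convolutional codes vanish. For finite output alphabets, we also determine how closely a given width can approach capacity. The least width that makes both the gap to capacity and the bit-error probability at most $\delta$ is polynomial in $1/\delta$ for $d=1$, of order $(\ln(1/\delta))^{3/4}$ for $d=2$, and of order $(\ln(1/\delta))^{1/d}$ for $d\geq3$. The converses allow nonlinear encoders and arbitrary decoders. The planar width bound also covers coupled LDPC and MacKay--Neal codes. The proof combines an inequality for Gallager's functions, the Brunn--Minkowski inequality, the Leighton--Shor fluctuation estimate, and a converse that compares two transmissions of one codeword. Achievability uses maximum-likelihood decoding.
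\end{abstract}

\section{Introduction}\label{sec:intro}
Spatial coupling descends from convolutional coding, in which each symbol interacts only with nearby symbols. Coupled low-density parity-check (LDPC) codes~\cite{Conv1999} approach the capacity of every BMS channel under belief propagation~\cite{KRU2011,KRU2013}. Ohashi, Kasai, and Takeuchi~\cite{MD2013} replaced the coupled chain by a lattice. Kasai~\cite{Kasai2026} proved that a bounded shortened region starts decoding throughout such a lattice on the binary erasure channel (BEC), and that multidimensional MacKay--Neal (MN) codes then achieve capacity. That paper observes that a chain already has a termination loss of the same order, and it leaves the dependence of the coupling width on the gap to capacity unquantified. Two basic questions remain. Can coupling on a lattice achieve something that no chain can? How large must the coupling width be at a given gap?

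We answer both questions for optimal encoders and decoders. The mechanism is geometric. A wrong message on a region alters the codeword on that region and on a layer around it. Near capacity, the channel outputs inside the region only just distinguish the competing messages there, so protection must come from the layer. On a chain, the layer around an interval has a fixed size, and noise fluctuations on long intervals overwhelm it. On a lattice, the layer grows with the region. We show that from dimension two onward it grows fast enough to remove the trade-off between rate and error exponent altogether.

\subsection{Main results}\label{sec:main}
Logarithms are natural, and rates are in nats. Fix a BMS channel $W$ with capacity $C$ and Bhattacharyya parameter $Z=\sum_y\sqrt{W(y|0)W(y|1)}$, with an integral for continuous outputs. We exclude perfect and useless channels, so $0<Z<1$. Put
\begin{equation}\label{eq:basic}
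 E_*=\tfrac12\ln\frac1Z,\qquad K_w=\{-w,\ldots,w\}^d,\qquad \nu=(2w+1)^d.
\end{equation}
The number $E_*$ is the reliability of block codes in the limit of zero rate~\cite{SGB1967}.

The torus $\T=(\Z/L\Z)^d$ has $n=L^d$ sites, with one channel use at each. A \emph{code of width $w\geq1$} has $k$ independent uniform message bits, each assigned to a site. The bit $X_z$ sent at site $z$ is an arbitrary function of the message bits assigned to $z+K_w$. The assignment is arbitrary, and the function may vary with $z$. Each message bit influences at most $\nu$ transmitted bits, so $\nu$ is the constraint length. The rate is $(k\ln2)/n$. The decoder sees all outputs, and the bit-error probability $P_{\mathrm{bit}}$ is the expected fraction of wrongly decoded message bits. Define
\begin{equation}\label{eq:Pd}
 P_d(R,w)=\liminf_{L\to\infty}\ \inf\{P_{\mathrm{bit}}:\text{width $w$, rate at least $R$, any decoder}\}.
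\end{equation}

\begin{theorem}[Constant reliability function]\label{thm:main}
For every BMS channel with $0<Z<1$, every $d\geq2$, and every $0<R<C$,
\begin{equation}\label{eq:reliability}
 \lim_{w\to\infty}\frac{-\ln P_d(R,w)}{(2w+1)^d}=E_*.
\end{equation}
The limit is attained by linear encoders.
\end{theorem}

For example, take the BEC with erasure probability $1/2$ at $99\%$ of capacity. The optimal exponent is about $5\times10^{-5}$ per block length for block codes, and about $0.02$ per constraint length for one-dimensional trellis codes. In two dimensions it is $E_*\simeq0.347$, and it stays at this value as the rate increases further.

The second theorem lets the gap shrink with the width. Set
\begin{equation}\label{eq:phi}
 \phi_1(w)=\ln w,\qquad \phi_2(w)=w^{4/3},\qquad \phi_d(w)=w^d\quad(d\geq3).
\end{equation}

\begin{theorem}[Width and gap to capacity]\label{thm:gap}
Suppose that the output alphabet is finite.
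\begin{enumerate}
\item[(a)] Let $d\geq2$ and $0<\delta_w\leq C/2$, with $\ln(1/\delta_w)=o(\phi_d(w))$. Then~\eqref{eq:reliability} remains true with $R=C-\delta_w$.
\item[(b)] For every $d\geq1$, there are $c,\kappa>0$ such that, for all sufficiently large $w$,
\begin{equation}\label{eq:gaplaw}
 e^{-\kappa\phi_d(w)}<P_d\bigl(C-e^{-\kappa\phi_d(w)},w\bigr)\leq P_d(C,w)\leq e^{-c\phi_d(w)}.
\end{equation}
\end{enumerate}
\end{theorem}

Table~\ref{tab:laws} lists the consequences. In particular, the power $4/3$ in part~(a) cannot be increased.

\begin{table}[ht]
\centering\small
\caption{Dependence on dimension. The last column is the least $w$ with $P_d(C-\delta,w)\leq\delta$. The exponent for $d=1$ is the classical result for trellis codes~\cite{Viterbi1967,VO1979}. The other entries follow from Theorems~\ref{thm:main} and~\ref{thm:gap}.}\label{tab:laws}
\begin{tabular}{@{}llll@{}}
\toprule
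Dimension & Exponent at $0<R<C$ & $-\ln P_d(C,w)$ & Least width\\\midrule
$d=1$ & tends to $0$ as $R\uparrow C$ & $\Theta(\ln w)$ & $\delta^{-\Theta(1)}$\\
$d=2$ & $E_*$ & $\Theta(w^{4/3})$ & $\Theta\bigl((\ln(1/\delta))^{3/4}\bigr)$\\
$d\geq3$ & $E_*$ & $\Theta(w^d)$ & $\Theta\bigl((\ln(1/\delta))^{1/d}\bigr)$\\
\bottomrule
\end{tabular}
\end{table}

A code defined by local parity checks need not have a local encoder. We therefore prove the low-dimensional converse for \emph{$w$-local} random words. Definition~\ref{def:local} (local words) requires only that the dependence between a region and its complement be limited by the size of a layer of thickness $w$.

\begin{theorem}[Converse for local words]\label{thm:converse}
For a finite output alphabet, there are $c,\delta_0>0$ with the following property. Let $0<\delta\leq\delta_0$ and $L\geq1/\delta$. Let $\mathbf X$ be a $w$-local word on $\T$ with $H(\mathbf X)\geq(C-\delta)n$, and suppose that some decoder satisfies $\sum_z\Pr\{\hat X_z\ne X_z\}\leq\delta n$. Then
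\[
 w\geq c\,\delta^{-1/3}\quad(d=1),\qquad\qquad w\geq c\,(\ln(1/\delta))^{3/4}\quad(d=2).
\]
\end{theorem}

Remark~\ref{rem:mn} applies this theorem to the LDPC and MN ensembles of~\cite{Kasai2026}. Our achievability results use different codes. Their generator matrices are dense within the coupling window, vary with position as in the classical convolutional bounds, and are decoded by maximum likelihood (ML). We make no achievability claim for belief propagation.

\subsection{An outline of the proof}\label{sec:outline}
The proof has five steps. Steps 1--3 construct codes, and Steps 4--5 are converses. Theorem~\ref{thm:main} (constant reliability) needs only Steps 1, 2, and 4.

\medskip\noindent\textbf{1. An inequality for Gallager's functions.}
Let $E(\rho)$ be the random-coding function for $\rho\leq1$ and the expurgated function for $\rho\geq1$. Every BMS channel satisfies $1/E(\rho)\leq1/(\rho C)+1/E_*$ (harmonic bound; Proposition~\ref{prop:harmonic}). Consequently the block exponent at rate $\mu^2C$ is at least $(1-\mu)^2E_*$.

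\medskip\noindent\textbf{2. Small error regions.}
Place message bits at density $C$ in a cube, and shorten a margin around it. A competing message differs from the true one on a region of volume $\alpha^d$ and alters the codeword on a larger region of volume $\beta^d$. These competitors form a block code of rate about $(\alpha/\beta)^dC$. For $d\geq2$, Step 1 gives it a total exponent of at least $(\beta-\alpha)^dE_*$. The Brunn--Minkowski inequality shows that $\beta-\alpha$ is at least the side of the coupling window, whatever the shape of the region (Lemma~\ref{lem:small}).

\medskip\noindent\textbf{3. Large error regions.}
A very small gap requires a very large cube. We then treat all large regions together, through the largest information deficit per unit of boundary. Its mean grows like the $3/4$ power of the logarithm of the side for $d=2$, and at most like the square root for $d\geq3$. A concentration inequality with the exact variance preserves the exponent $E_*$ (Lemma~\ref{lem:large}).

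\medskip\noindent\textbf{4. The converse at a fixed rate.}
Nearby message bits influence almost the same $\nu$ sites. Plotkin's averaging argument finds two settings of these bits whose codewords differ in at most about $\nu/2$ sites (Proposition~\ref{prop:plotkin}).

\medskip\noindent\textbf{5. The converse near capacity.}
Reliable decoding requires each region to receive as much information as it carries, up to a boundary term. Near capacity there is almost none to spare, so the same requirement for the complement gives an upper bound too. Two independent transmissions of one codeword must therefore deliver nearly equal information to each region (Proposition~\ref{prop:rigid}). In the plane, a boundary adapted to the noise on many scales violates this conclusion unless $w$ is large (Lemma~\ref{lem:rough}).

\subsection{Relation to previous work}\label{sec:related}
The paper makes three contributions.
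\begin{enumerate}
\item Proposition~\ref{prop:harmonic} (harmonic bound) and Lemma~\ref{lem:small} (small regions) show that no error region has a smaller exponent than a single cell. This yields an exact reliability function at all rates below capacity.
\item Lemma~\ref{lem:large} (large regions) retains the exact exponent for gaps $\exp\{-o(\phi_d(w))\}$.
\item Proposition~\ref{prop:rigid} (two transmissions) turns spatial noise fluctuations into a converse for all local codes. In the plane it matches the achievability bound.
\end{enumerate}

In one dimension, the exponent per constraint length is due to Yudkin and Viterbi~\cite{Yudkin1964,Viterbi1967}. Above the cutoff rate it equals $E(\rho)$ with $E(\rho)/\rho=R$, and it vanishes at capacity. Expurgated bounds and typical codes are studied in~\cite{VO1969,Merhav2020}. Forney~\cite{Forney1974} related convolutional exponents to those of terminated block codes, and Step 2 extends that viewpoint from intervals to arbitrary regions. The bounds for one region are Gallager's~\cite{Gallager1965}. Step 4 is a local form of the zero-rate converse~\cite{SGB1967}. Step 1 uses the extremality of the binary symmetric channel from~\cite{Extremes2013}, whose short proof is included.

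Work on multidimensional convolutional codes has addressed algebraic structure, distance, and decoding algorithms~\cite{Fornasini1994,Alfandary2011,Abreu2026}. We know of no earlier determination of their reliability function. Update-efficient codes~\cite{Mazumdar2014} limit the influence of each message bit without imposing a geometry. The construction there uses independent blocks, and its exponent vanishes at capacity.

Comparing boundary size with fluctuations is the Imry--Ma argument~\cite{ImryMa1975}, made rigorous for planar spin systems in~\cite{AW1990}. Gullans et al.~\cite{Gullans2021} applied it, heuristically and with simulations, to random quantum encoding circuits under erasures, and identified dimension two as marginal. The power $3/4$ comes from planar matching~\cite{Shor1986,LS1989}; higher-dimensional matching is treated in~\cite{SY1991}. We use the upper estimate in the form given by Ding and Wirth~\cite{DW2023}, who derive it from Talagrand's treatment~\cite{Talagrand2014}. Lemma~\ref{lem:rough} (rough boundaries) adapts the known triangle construction for the lower estimate~\cite{Shor1986,DW2023}. Neither fluctuation estimate is claimed as new.

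\section{Preliminaries and a common construction}\label{sec:prelim}
Steps 1--3 concern one finite code, which is repeated across the torus. We define it here and state its error bound as Theorem~\ref{thm:tile} (tile decoding). Throughout, $c$ and $\kappa$ denote positive constants that depend only on $W$ and $d$ and may change between occurrences.

Let $Q=\frac12(W(\cdot|0)+W(\cdot|1))$. The log-likelihood ratio and information density at site $z$ are
\begin{equation}\label{eq:llr}
 \lambda_z=\ln\frac{W(Y_z|X_z)}{W(Y_z|1-X_z)}\in(-\infty,\infty],\qquad
 \imath_z=\ln\frac{W(Y_z|X_z)}{Q(Y_z)}=\ln\frac2{1+e^{-\lambda_z}}.
\end{equation}
By channel symmetry, the $\lambda_z$ are i.i.d.\ and independent of the transmitted word. Given $a=|\lambda|/2<\infty$, we have $\lambda=\pm2a$ with probabilities $e^{\pm a}/(2\cosh a)$. Also $\E\imath=C$ and $\E e^{-\lambda/2}=Z$. For a finite output alphabet, $\imath$ is bounded. Its variance $V$ is positive, because a constant $\lambda$ would be $0$ or $\infty$. Gallager's two functions are combined as
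\begin{equation}\label{eq:E}
 E(\rho)=\begin{cases}
 -\ln\E\Bigl[\Bigl(\dfrac{1+e^{-\lambda/(1+\rho)}}2\Bigr)^{\rho}\Bigr],&0<\rho\leq1,\\[8pt]
 -\rho\ln\dfrac{1+Z^{1/\rho}}2,&\rho\geq1.
 \end{cases}
\end{equation}
For any quantity indexed by sites or cells, an expression such as $\imath(B)$ denotes its sum over $B$. For $B\subset\Z^d$, let $\partial B$ be the set of nearest-neighbor edges with exactly one endpoint in $B$.

\begin{definition}[Coupled tile]\label{def:tile}
Fix positive integers $h,m,N$. A cell is a cube of $M=m^d$ sites, and cells are indexed by $\Z^d$. Message bits occupy the cells of $\mathcal I=\{1,\ldots,N\}^d$. With $k_0=MC/\ln2$, cell $i\in\mathcal I$ holds a vector $\mathbf u_i$ of
\begin{equation}\label{eq:bits}
 k_i=\lfloor i_1k_0\rfloor-\lfloor(i_1-1)k_0\rfloor
\end{equation}
bits. Each cell $j\in\mathcal I+K_h$ transmits
\begin{equation}\label{eq:encoder}
 \mathbf x_j=\sum_{i\in\mathcal I\cap(j+K_h)}G_{ji}\mathbf u_i\pmod 2,
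\end{equation}
where the $G_{ji}$ are independent uniform binary $M\times k_i$ matrices. Write $\mathbf x=G\mathbf u$.
\end{definition}

The tile has width at most $(h+1)m$. The rounding in~\eqref{eq:bits} loses less than one bit in each row of $N$ cells. Its rate is therefore
\begin{equation}\label{eq:tilerate}
 \frac{N^{d-1}\lfloor Nk_0\rfloor\ln2}{M(N+2h)^d}>C-\frac{2hdC+1}N.
\end{equation}

A \emph{region} is a nonempty set $A\subset\mathcal I$, not necessarily connected. Associate with it
\begin{equation}\label{eq:region}
 A^+=A+K_h,\qquad\alpha=|A|^{1/d},\qquad\beta=|A^+|^{1/d},\qquad\Delta=|A^+|-|A|.
\end{equation}
Let $\mathcal E_A$ be the event that some $\mathbf u$ whose nonzero cells are exactly $A$ satisfies $\sum_{z:(G\mathbf u)_z=1}\lambda_z\leq0$. By linearity, ML decoding is correct unless some $\mathcal E_A$ occurs. For each such $\mathbf u$, the word $G\mathbf u$ is uniform on the sites of $A^+$ and zero elsewhere.

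\begin{lemma}[Geometry of regions]\label{lem:geometry}
Every region satisfies
\begin{equation}\label{eq:geometry}
 \beta\geq\alpha+2h,\qquad k(A)\ln2\leq MC|A|+\Delta,\qquad|\partial A^+|\leq2d\Delta.
\end{equation}
For each $j\geq1$, at most $N^{2dj}$ regions have $\Delta=j$.
\end{lemma}
\begin{proof}
The Minkowski sum of $A+[0,1]^d$ and $[-h,h]^d$ is $A^++[0,1]^d$. The Brunn--Minkowski inequality gives the first bound.

Split $A$ into maximal runs in the first coordinate direction. The cells immediately after the runs are distinct and belong to $A^+\setminus A$, so there are at most $\Delta$ runs. By~\eqref{eq:bits}, a run of $t$ cells holds at most $tk_0+1$ bits. This gives the second bound. A region with $\Delta=j$ is specified by the endpoints of $j$ runs, with repetitions allowed, which gives the count. Finally, every edge of $\partial A^+$ has its inner endpoint in $A^+\setminus A$.
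\end{proof}

\begin{theorem}[Tile decoding]\label{thm:tile}
Fix $d\geq2$ and $h\geq1$, let $m\to\infty$, and put $\nu_0=(2h)^dM$. Suppose either that $N$ is fixed, or that the output alphabet is finite and $\ln N=o(\phi_d(m))$. Then $G$ can be chosen so that the ML block-error probability of the tile is at most $\exp\{-(1-o(1))E_*\nu_0\}$.
\end{theorem}
Sections~\ref{sec:harmonic} and~\ref{sec:regions} contain the proof.

\section{An inequality for Gallager's functions}\label{sec:harmonic}
Step 1 concerns only the channel. Both ranges of $\rho$ in~\eqref{eq:E} reduce to the convexity of one scalar function. Put
\[
 f(t)=\ln\cosh t,\qquad\chi(t)=t\tanh t-f(t).
\]

\begin{lemma}[A convex quotient]\label{lem:convex}
The function $\psi(t)=t^2/f(t)$ is convex on $(0,\infty)$, and $\psi(t)\geq t+\ln2$.
\end{lemma}
\begin{proof}
Differentiation gives
\begin{equation}\label{eq:psider}
 \psi'=\frac{t(f-\chi)}{f^2},\qquad
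 \psi''=\frac{2\chi^2-t^2f\sech^2t}{f^3}.
\end{equation}
Since $f(t)\leq t^2/2$, convexity follows if $q(t)=\chi(t)\cosh t-t^2/2$ is nonnegative. We have $q(0)=q'(0)=0$ and
\[
 q''-q=\sech t-1+t^2/2\geq e^{-t^2/2}-1+t^2/2\geq0.
\]
Hence $q(t)=\int_0^t\sinh(t-v)\,(q''-q)(v)\,dv\geq0$. The convex function $\psi(t)-t$ tends to $\ln2$ at infinity. It is therefore nonincreasing and at least $\ln2$.
\end{proof}

\begin{proposition}[Harmonic bound]\label{prop:harmonic}
For every $\rho>0$,
\begin{equation}\label{eq:harmonic}
 E(\rho)\geq\frac{\rho CE_*}{\rho C+E_*}.
\end{equation}
For a finite output alphabet, it follows that $2C^2/V\geq E_*$.
\end{proposition}

The two sides of~\eqref{eq:harmonic} have the same slope $C$ at zero and the same limit $E_*$ at infinity. Small regions will use large $\rho$, and large regions will use small $\rho$. The variance inequality is the form needed in Step 3.
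\begin{proof}
Let $\rho\geq1$ and $v=E_*/\rho$. Lemma~\ref{lem:convex} (convex quotient) and $C\leq\ln2$ give
\[
 \frac{E(\rho)}\rho=v-f(v)\geq v-\frac{v^2}{v+\ln2}=\frac{v\ln2}{v+\ln2}\geq\frac{vC}{v+C}.
\]
This is~\eqref{eq:harmonic}.

Now let $\rho\leq1$ and $s=1/(1+\rho)$. Conditioning on $a=|\lambda|/2$ gives
\[
 C=\E\chi(a),\qquad Z=\E\sech a,\qquad e^{-E(\rho)}=\E\gamma(a),\qquad
 \gamma(a)=\frac{\cosh(sa)^{1/s}}{\cosh a},
\]
with limiting values at $a=\infty$. The function $\chi$ increases from $0$ to $\ln2$, with derivative $a\sech^2a$. Choose $a_0\in(0,\infty)$ with $\chi(a_0)=C$, and put $f_0=f(a_0)$. The derivative
\[
 \frac{d\gamma}{d\chi}=-\cosh(sa)^\rho\,\frac{\sinh((1-s)a)}a
\]
decreases in $a$, so $\gamma$ is a concave function of $\chi$. Jensen's inequality yields
\begin{equation}\label{eq:bsc}
 E(\rho)\geq-\ln\gamma(a_0)=f_0-f(sa_0)/s.
\end{equation}
By~\eqref{eq:psider}, the tangent inequality $\psi(sa_0)\geq\psi(a_0)-(1-s)a_0\psi'(a_0)$ reads
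\[
 \frac{s^2}{f(sa_0)}\geq\frac{sf_0+(1-s)C}{f_0^2}.
\]
Thus $f(sa_0)/s\leq f_0^2/(f_0+\rho C)$, and~\eqref{eq:bsc} gives $E(\rho)\geq\rho Cf_0/(\rho C+f_0)$.

It remains to show that $f_0\geq E_*$. Regard $H=\ln2-\chi(a)$ as a function of $y=\sech a\in[0,1]$. The derivative $dH/dy=a/\sinh a$ increases in $y$, while $dH/d(y^2)=a/(2\tanh a)$ decreases in $y$. The endpoint values are $0$ and $\ln2$, so we obtain the familiar bounds $y^2\leq H/\ln2\leq y$. Consequently
\[
 Z\geq1-C/\ln2\geq\sech^2a_0,
\]
which is $E_*\leq f_0$.

For the last assertion, note that the derivative of $\ln((1+e^{-s\lambda})/2)$ at $s=1$ is $-\lambda/(1+e^\lambda)$, which has mean zero. Expansion of~\eqref{eq:E} therefore gives $E(\rho)=\rho C-\rho^2V/2+O(\rho^3)$. The right side of~\eqref{eq:harmonic} is $\rho C-\rho^2C^2/E_*+O(\rho^3)$. Compare the quadratic terms.
\end{proof}

\section{From error regions to tile decoding}\label{sec:regions}
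We now carry out Steps 2--3, with $d\geq2$ and $h$ fixed. A region is called small if $\beta\leq\beta_0$ and large otherwise. The cutoff $\beta_0$ will be independent of $m$ and $N$.

\subsection{Small regions}\label{sec:small}
The harmonic bound gives every region the same exponent. There are few enough small regions to impose it on all of them with one choice of $G$.

\begin{lemma}[Small regions]\label{lem:small}
Fix $\beta_0$. With probability at least $3/4$ over $G$,
\begin{equation}\label{eq:smallsum}
 \sum_{A\ \mathrm{small}}\Pr\{\mathcal E_A\mid G\}\leq\exp\{-E_*\nu_0+O(1+\ln N)\},
\end{equation}
where the implied constant depends only on $W,d,\beta_0$.
\end{lemma}

The assumption $d\geq2$ enters in~\eqref{eq:key} below. A region has effective rate $\mu^dC$, where $\mu=\alpha/\beta$, and the harmonic bound is adapted to the rate $\mu^2C$.
\begin{proof}
Write $P_A=\Pr\{\mathcal E_A\mid G\}$. For $s>0$, the union and Chernoff bounds over $G$ give
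\begin{equation}\label{eq:chernoff}
 \Pr\{\mathcal E_A\mid\boldsymbol\lambda\}\leq2^{k(A)}\prod_z\frac{1+e^{-s\lambda_z}}2,
\end{equation}
where $z$ ranges over the $M|A^+|$ sites of $A^+$. For $\rho\leq1$, take $s=1/(1+\rho)$, use $\min\{1,x\}\leq x^\rho$, and average. For $\rho\geq1$, the Bhattacharyya bound gives $P_A^{1/\rho}\leq\sum_{\mathbf u}Z^{\operatorname{wt}(G\mathbf u)/\rho}$, where $\mathbf u$ has nonzero cells $A$; average this over $G$. With $\bar\rho=\max\{1,\rho\}$, both cases give
\begin{equation}\label{eq:moment}
 \bigl(\E P_A^{1/\bar\rho}\bigr)^{\bar\rho}\leq\exp\{\rho k(A)\ln2-M|A^+|E(\rho)\}.
\end{equation}

Put $\mu=\alpha/\beta\in(0,1)$ and choose $\rho=E_*(1-\mu)/(\mu C)$. Proposition~\ref{prop:harmonic} (harmonic bound) gives $E(\rho)\geq(1-\mu)E_*$. Hence
\begin{equation}\label{eq:key}
 E(\rho)-\rho C\mu^d\geq E(\rho)-\rho C\mu^2\geq(1-\mu)^2E_*\geq(1-\mu)^dE_*.
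\end{equation}
By Lemma~\ref{lem:geometry} (geometry of regions), the right side of~\eqref{eq:moment} is at most
\[
 \exp\{\rho\Delta-M(\beta-\alpha)^dE_*\}\leq\exp\{\rho\Delta-E_*\nu_0\}.
\]

A small region has $|A|,\Delta\leq\beta_0^d$ and $\rho\leq E_*\beta_0/C$. There are at most $N_0=N^{d\beta_0^d}$ small regions. By Markov's inequality, with probability at least $3/4$ they all satisfy $P_A\leq(4N_0)^{\bar\rho}\exp\{\rho\Delta-E_*\nu_0\}$. Summation proves~\eqref{eq:smallsum}.
\end{proof}

\subsection{Fluctuations per unit of boundary}\label{sec:fluct}
Step 3 uses two known probabilistic estimates. The first separates dimension two from higher dimensions. For independent standard Gaussian variables $g_i$, define
\[
 \Gamma_d(N)=\E\max_{\emptyset\ne B\subset\{1,\ldots,N\}^d}\frac{|g(B)|}{|\partial B|}.
\]

\begin{lemma}[Gaussian fluctuations]\label{lem:gauss}
For $N\geq2$, we have $\Gamma_2(N)\leq\kappa(\ln N)^{3/4}$, and $\Gamma_d(N)\leq\kappa(\ln N)^{1/2}$ when $d\geq3$.
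\end{lemma}
\begin{proof}
For $d=2$, Ding and Wirth~\cite[Section 2.4]{DW2023} prove that
\[
 \Pr\Bigl\{\max_B\frac{g(B)}{|\partial B|}>\kappa(\ln N)^{3/4}+u\Bigr\}\leq e^{-u^2/2}\qquad(u>0),
\]
where $B$ ranges over simply connected subsets of $\{-N,\ldots,N\}^2$. They also show that the maximum of $|g(B)|/|\partial B|$ is unchanged when all connected sets are allowed. Both $g(B)$ and $|\partial B|$ add over connected components, so arbitrary sets may be allowed too. Symmetry and integration give the claim.

For $d\geq3$ we solve a Poisson equation, a device familiar from matching problems~\cite{CLPS2014}. Extend $g$ by zero outside the cube. Its convolution $\Phi$ with the lattice Green function satisfies $\sum_{j\sim i}(\Phi_i-\Phi_j)=g_i$. Summation over $B$ expresses $g(B)$ as a sum of $|\partial B|$ differences $\Phi_i-\Phi_j$. Each difference is centered Gaussian. By Parseval's identity, its variance is at most
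\[
 \int_{[0,1]^d}\frac{4\sin^2\pi\theta_1}{\bigl(\sum_{t=1}^d4\sin^2\pi\theta_t\bigr)^2}\,d\boldsymbol\theta,
\]
which is finite for $d\geq3$. At most $2dN^d$ edges touch the cube, so the largest absolute difference has mean at most $\kappa\sqrt{\ln N}$.
\end{proof}

The second estimate is Talagrand's concentration inequality with the constants of Klein and Rio~\cite[Theorem 1.1(c)]{KR2005}. Let $\xi_z$ be finitely many independent centered variables, and let $S=\max_{\mathbf t}\sum_zt_z\xi_z$ over a finite set of coefficient vectors. Suppose that $|t_z\xi_z|\leq\tau$ and $\Var(\sum_zt_z\xi_z)\leq\sigma^2$ for every $\mathbf t$. Then
\begin{equation}\label{eq:KR}
 \Pr\{S\geq\E S+x\}\leq\exp\Bigl\{-\frac{x^2}{2\sigma^2+4\tau\E S+3\tau x}\Bigr\}\qquad(x>0).
\end{equation}

\subsection{Large regions}\label{sec:large}
The layer around a region supplies about $MC\Delta$ nats. We show that, with very high probability, no large region loses nearly that much to the noise.

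\begin{lemma}[Large regions]\label{lem:large}
Suppose that the output alphabet is finite and $\ln N=o(\phi_d(m))$. For every $0<\eta<1/6$, there is a cutoff $\beta_0$ such that, for all sufficiently large $m$,
\begin{equation}\label{eq:largesum}
 \Pr\Bigl\{\bigcup_{A\ \mathrm{large}}\mathcal E_A\Bigr\}\leq2\exp\{-(1-6\eta)E_*\nu_0\}.
\end{equation}
The probability is over both $G$ and the channel.
\end{lemma}
\begin{proof}
Put $\xi_z=C-\imath_z$, and let $\xi(A^+)$ be the sum over all sites in the cells of $A^+$. Choose a constant $\Delta_0$ with
\begin{equation}\label{eq:Delta0}
 \frac{7C\|\xi\|_\infty}{\Delta_0}\leq\frac{\eta V}{2(2h)^d},\qquad \eta C\Delta_0\geq4E_*(2h)^d.
\end{equation}
Lemma~\ref{lem:geometry} (geometry of regions) gives $\Delta\geq\beta^d-(\beta-2h)^d$. As $\beta\to\infty$, this lower bound tends to infinity. The ratio of $\beta^d$ to its square tends to $1/(16h^2)$ for $d=2$ and to zero for $d\geq3$. We can therefore fix $\beta_0$ so that every large region satisfies
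\begin{equation}\label{eq:largegeom}
 \Delta\geq\Delta_0,\qquad\frac{|A^+|}{\Delta^2}\leq\frac{1+\eta}{4(2h)^d}.
\end{equation}
If there are no large regions, there is nothing to prove. Otherwise define
\[
 S=\max_{A\ \mathrm{large}}\frac{\xi(A^+)}{M\Delta}.
\]

We first bound $\E S$. Symmetrization, the contraction principle, and comparison of random signs with Gaussians~\cite[Chapters 4 and 6]{LT1991} replace the bounded centered variables $\xi_z$ by standard Gaussians, at the cost of a factor $\sqrt{2\pi}\,\|\xi\|_\infty$ in the expected absolute maximum. The Gaussian sum in a cell has variance $M$. Since $|\partial A^+|\leq2d\Delta$, Lemma~\ref{lem:gauss} (Gaussian fluctuations) gives
\begin{equation}\label{eq:meanS}
 \E S\leq\kappa\,m^{-d/2}\,\Gamma_d(N+2h)\longrightarrow0.
\end{equation}
For $d=2$, the limit uses $(\ln N)^{3/4}=o(m)$. For $d\geq3$, it uses $\ln N=o(m^d)$.

Take $m$ so large that $\E S\leq\eta C$. By~\eqref{eq:largegeom}, the concentration bound~\eqref{eq:KR} applies with
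\[
 \sigma^2=\frac{(1+\eta)V}{4\nu_0},\qquad\tau=\frac{\|\xi\|_\infty}{M\Delta_0},\qquad x=(1-2\eta)C.
\]
By~\eqref{eq:Delta0}, its denominator is at most $(1+2\eta)V/(2\nu_0)$. The variance inequality of Proposition~\ref{prop:harmonic} now gives
\begin{equation}\label{eq:tailS}
 \Pr\{S>(1-\eta)C\}\leq\exp\Bigl\{-\frac{(1-2\eta)^2}{1+2\eta}\,\frac{2C^2}V\,\nu_0\Bigr\}\leq e^{-(1-6\eta)E_*\nu_0}.
\end{equation}

The variable $S$ depends only on $\boldsymbol\lambda$. When $S\leq(1-\eta)C$, the Chernoff bound~\eqref{eq:chernoff} with $s=1$ gives, for each large region,
\[
 \Pr\{\mathcal E_A\mid\boldsymbol\lambda\}\leq\exp\{k(A)\ln2-MC|A^+|+\xi(A^+)\}\leq e^{-(\eta CM-1)\Delta}.
\]
Since $\ln N=o(M)$, the count in Lemma~\ref{lem:geometry} bounds the sum over large regions by
\[
 \sum_{j\geq\Delta_0}N^{2dj}e^{-(\eta CM-1)j}\leq2e^{-\eta CM\Delta_0/2}\leq e^{-E_*\nu_0}
\]
for large $m$. Adding~\eqref{eq:tailS} proves the lemma.
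\end{proof}

\subsection{Selection of one tile}\label{sec:select}
The two estimates must hold for the same matrix.

\begin{proof}[Proof of Theorem~\ref{thm:tile}]
If $N$ is fixed, take $\beta_0=N+2h$. Every region is then small, and Lemma~\ref{lem:small} suffices. In the other case, fix $\eta$ and take $\beta_0$ from Lemma~\ref{lem:large}. By Markov's inequality, with probability at least $3/4$ over $G$, the conditional probability of a large error event is at most four times the right side of~\eqref{eq:largesum}. Some $G$ satisfies both this bound and~\eqref{eq:smallsum}. Since $\ln N=o(M)$, its block-error probability is at most $e^{-(1-7\eta)E_*\nu_0}$ for large $m$. Finally, $\eta$ is arbitrary.
\end{proof}

\section{The reliability function}\label{sec:reliability}
Step 4 shows that no encoder improves on the exponent of the tile. It uses only that the rate is positive.

\begin{proposition}[Local Plotkin bound]\label{prop:plotkin}
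For every $d\geq1$ and $R>0$,
\[
 P_d(R,w)\geq\exp\{-(E_*+o(1))\nu\}\qquad(w\to\infty).
\]
\end{proposition}
\begin{proof}
Consider first two words at Hamming distance $j$. The two error probabilities of any test between them have sum at least the integral of the smaller likelihood. This integral equals
\begin{equation}\label{eq:pair}
 Z^j\,\widetilde\E\exp\bigl\{-\tfrac12|\lambda_1+\cdots+\lambda_j|\bigr\}\geq Z^je^{-\kappa\sqrt j}.
\end{equation}
Here $\widetilde\E$ refers to independent outputs with law $\sqrt{W(y|0)W(y|1)}/Z$. Under this law, $\lambda$ is symmetric and $\widetilde\E\cosh(\lambda/2)\leq1/Z$. It thus has mean zero and finite variance, and Jensen's inequality gives the bound in~\eqref{eq:pair}.

Fix an integer $q\geq1$, and choose an integer $t$ with $Rt^d\geq4q\ln2$. Partition the torus into $\lceil L/t\rceil^d$ boxes of side at most $t$. In each box, form disjoint groups of $q$ message bits, leaving fewer than $q$ bits over. For large $L$, at most $k/2$ bits are left over, so there are at least $k/(2q)$ groups.

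Fix one group and condition on all other message bits. The $2^q$ possible codewords agree outside at most $(2w+t)^d$ sites. Each site distinguishes at most $2^{2q}/4$ unordered pairs of messages. Some two messages therefore have codewords at distance at most
\[
 j_0=\frac{(2w+t)^d}{2(1-2^{-q})}.
\]
Each has conditional probability $2^{-q}$. By~\eqref{eq:pair}, the group contains a decoding error with probability at least $2^{-q}Z^{j_0}e^{-\kappa\sqrt{j_0}}$. Hence
\[
 P_d(R,w)\geq\frac{2^{-q}}{2q}\,Z^{j_0}e^{-\kappa\sqrt{j_0}}.
\]
Let $w\to\infty$ and then $q\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:gap}(a)]
Let $\delta=C-R$ or $\delta=\delta_w$, respectively. Fix $h$, and set
\[
 m=\lfloor w/(h+1)\rfloor,\qquad N=\lceil(2hdC+1)/\delta\rceil.
\]
The hypotheses of Theorem~\ref{thm:tile} (tile decoding) hold. Pack disjoint copies of the selected tile into the torus, and send zero at unused sites. The unused fraction vanishes as $L\to\infty$, so~\eqref{eq:tilerate} makes the rate at least $C-\delta$ for all large $L$. The bit-error probability is at most the block-error probability of one tile. Since $\nu_0/\nu\to(h/(h+1))^d$, the lower limit in~\eqref{eq:reliability} is at least $(h/(h+1))^dE_*$. Let $h\to\infty$.

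Proposition~\ref{prop:plotkin} (local Plotkin bound) gives the opposite inequality. For Theorem~\ref{thm:gap}(a), apply it at rate $C/2$ and use monotonicity of $P_d$ in the rate.
\end{proof}

\begin{remark}[Block errors and decoding cost]\label{rem:cost}
Fix $R<C$ and an exponent $E'<E_*$. The construction then has fixed $h,N$, so a tile contains $O(\nu)$ sites. For large $w$, the block-error probability on the whole torus is at most $ne^{-E'\nu}$. Tiles are decoded separately. The cost per site is $e^{O(\nu)}$ by exhaustive search, and $O(\nu^2)$ on the BEC by Gaussian elimination. These costs do not depend on $L$, but their constants depend on $R$ and $E'$.
\end{remark}

\section{Coupling width near capacity}\label{sec:converse}
Step 5 shows that the restriction on $N$ in~\eqref{eq:meanS} reflects a limit on every planar code. The output alphabet is finite throughout this section.

\subsection{Local words}\label{sec:local}
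We first isolate a property shared by local encoders and local parity checks. For a set of sites $A\subset\T$, write $\partial_wA=(A+K_w)\setminus A$. The symbol $P$ denotes the law of the transmitted word or one of its marginals.

\begin{definition}[Local words]\label{def:local}
Let $w\geq1$. A random word $\mathbf X\in\{0,1\}^\T$ is $w$-local if, for every $A\subset\T$, there is a probability distribution $\widetilde P_A$ on $\{0,1\}^{A^c}$ such that
\begin{equation}\label{eq:local}
 P(\mathbf x)\leq4^{|\partial_wA|}\,P(\mathbf x_A)\,\widetilde P_A(\mathbf x_{A^c})\qquad\text{for all }\mathbf x.
\end{equation}
\end{definition}

\begin{lemma}[Encoders and parity checks are local]\label{lem:local}
The codeword of a code of width $w$ is $2w$-local. Suppose instead that each site carries one transmitted bit and at most one punctured bit, subject to parity checks each involving sites within mutual supremum distance $w$. Then the transmitted part of a uniform solution is $w$-local.
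\end{lemma}
\begin{proof}
In the first case, let $F=\T\setminus(A+K_{2w})$. The words $\mathbf X_A$ and $\mathbf X_F$ depend on disjoint sets of message bits. Thus $P(\mathbf x)\leq P(\mathbf x_A)P(\mathbf x_F)$. Take $\widetilde P_A$ to be the law of $\mathbf X_F$ times the uniform law on $\partial_{2w}A$.

In the second case, let $\mathbf S$ list all variables on $\partial_wA$. No check meets both $A$ and $\T\setminus(A+K_w)$, so $\mathbf X_A$ and $\mathbf X_{A^c}$ are conditionally independent given $\mathbf S$. Hence $P(\mathbf x)\leq P(\mathbf x_A)\sum_{\mathbf s}P(\mathbf x_{A^c}\mid\mathbf s)$. The sum contains at most $4^{|\partial_wA|}$ probability distributions. Let $\widetilde P_A$ be their average.
\end{proof}

\subsection{Two transmissions of one word}\label{sec:two}
Send the same word twice, with independent noise and separate decoding. Let $\imath_z,\imath'_z$ be the two information densities, and put $\zeta_z=\imath_z-\imath'_z$. These variables are i.i.d., bounded, symmetric, and not identically zero. Khintchine's inequality gives
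\begin{equation}\label{eq:khintchine}
 \E\max\{\zeta(A),0\}\geq c\sqrt{|A|}\qquad\text{for every fixed set }A.
\end{equation}

\begin{proposition}[Two transmissions]\label{prop:rigid}
Let $\mathbf X$ be $w$-local, with $H(\mathbf X)\geq(C-\delta)n$ and $\sum_z\Pr\{\hat X_z\ne X_z\}\leq\delta n$. Let $\mathcal A$ be a nonempty family of subsets of a set $B\subset\T$, and put
\[
 b=\max_{A\in\mathcal A}\bigl(|\partial_wA|+|\partial_w(B\setminus A)|\bigr)\ln4.
\]
Then
\begin{equation}\label{eq:rigid}
 \E\max_{A\in\mathcal A}\zeta(A)\leq b+3\ln|\mathcal A|+\kappa\delta|B|^2+8.
\end{equation}
\end{proposition}

The left side of~\eqref{eq:rigid} does not involve the code. A code may distribute its information very unevenly, and the information carried by a set need not be additive. The second transmission cancels this unknown quantity.
\begin{proof}
We may assume that the decoder is deterministic. Write $\ell(A)=-\ln P(\mathbf X_A)$. We first prove a local version of the Verd\'u--Han converse~\cite{VH1994}: for every $A$ and $t>0$,
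\begin{equation}\label{eq:VH}
 \Pr\bigl\{\hat{\mathbf X}_A=\mathbf X_A,\ \imath(A)\leq\ell(A)-|\partial_wA|\ln4-t\bigr\}\leq e^{-t}.
\end{equation}
On this event, $4^{|\partial_wA|}P(\mathbf x_A)W(\mathbf y_A|\mathbf x_A)\leq e^{-t}Q(\mathbf y_A)$, where $W$ and $Q$ denote products over sites. By~\eqref{eq:local}, its probability is at most
\[
 e^{-t}\sum_{\mathbf x,\mathbf y}Q(\mathbf y_A)\,\widetilde P_A(\mathbf x_{A^c})\,W(\mathbf y_{A^c}|\mathbf x_{A^c})\,\mathbf 1\{\hat{\mathbf x}_A(\mathbf y)=\mathbf x_A\}=e^{-t}.
\]
Next, for $A\subset B$, the expectation of $e^{\ell(B)-\ell(A)-\ell(B\setminus A)}$ is at most one. Therefore
\begin{equation}\label{eq:subadd}
 \Pr\{\ell(A)+\ell(B\setminus A)\leq\ell(B)-t\}\leq e^{-t}.
\end{equation}

Let $\mathcal G$ be the event that both transmissions are decoded correctly on $B$. For each $A\in\mathcal A$, apply~\eqref{eq:VH} to $B\setminus A$ in the first transmission and to $A$ in the second, and apply~\eqref{eq:subadd}. On $\mathcal G$, outside an event of probability at most $3|\mathcal A|e^{-t}$, every $A\in\mathcal A$ satisfies
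\[
 \zeta(A)=\imath(B)-\imath(B\setminus A)-\imath'(A)\leq\imath(B)-\ell(B)+b+3t.
\]
Put $T=\max_{A\in\mathcal A}\zeta(A)-\imath(B)+\ell(B)-b$. Integration over $t$ gives $\E[T\mathbf 1_{\mathcal G}]\leq3+3\ln(3|\mathcal A|)$.

In all cases, $T\leq\kappa|B|+\max\{\ell(B)-|B|\ln2,0\}$. The last term has mean at most one, because $\Pr\{\ell(B)>|B|\ln2+t\}\leq e^{-t}$. Also $\Pr(\mathcal G^c)\leq2\sum_{z\in B}\Pr\{\hat X_z\ne X_z\}$. Combining these estimates yields
\begin{equation}\label{eq:onebox}
 \E\max_{A\in\mathcal A}\zeta(A)\leq C|B|-H(\mathbf X_B)+b+3\ln|\mathcal A|+8+\kappa|B|\sum_{z\in B}\Pr\{\hat X_z\ne X_z\}.
\end{equation}

Average~\eqref{eq:onebox} over the $n$ translates of $(B,\mathcal A)$. The left side and $b$ do not change. Each site is covered $|B|$ times, so Shearer's inequality~\cite{CGFS1986} gives $\sum_vH(\mathbf X_{B+v})\geq|B|H(\mathbf X)$. The average entropy deficit is thus at most $\delta|B|$. The last sum also averages to at most $\delta|B|$. This proves~\eqref{eq:rigid}.
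\end{proof}

\subsection{A boundary adapted to the noise}\label{sec:rough}
For a square of side $D$, the fluctuation~\eqref{eq:khintchine} has order $D$, which is too small to contradict~\eqref{eq:rigid}. We gain a further factor by bending the boundary on many scales.

\begin{lemma}[Rough boundaries]\label{lem:rough}
Let $r\geq1$ be an integer, $D=256^r$, and $1\leq w\leq D$. A square $B\subset\Z^2$ with $D^2$ sites has a family $\mathcal A$ of at most $2^D$ subsets such that
\[
 |\partial_wA|+|\partial_w(B\setminus A)|\leq\kappa wD\quad(A\in\mathcal A),\qquad
 \E\max_{A\in\mathcal A}\zeta(A)\geq cDr^{3/4}.
\]
\end{lemma}

Each of $r$ scales changes the slope by an amount of order $r^{-1/2}$. These changes are orthogonal, so the length remains of order $D$. Each scale gains a fluctuation of order $Dr^{-1/4}$, and the gains add.
\begin{proof}
Take $B=\{0,\ldots,D-1\}\times\{-D/2,\ldots,D/2-1\}$. For $0\leq j<r$, put
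\[
 D_j=16^{-j}D,\qquad a_j=\frac{D_j}{4\sqrt r}\geq4.
\]
Divide $[0,D)$ into half-open intervals of length $D_j$, called the intervals of level $j$. For such an interval $J$, let $\tau_J$ be the tent function supported on $J$, with height $a_j$ at its midpoint. Given a sign $\sigma_J$ for every interval of every level, define
\[
 F_\sigma=\sum_J\sigma_J\tau_J,\qquad A_\sigma=\{(x,y)\in B:y\leq F_\sigma(x)\}.
\]
Let $\mathcal A$ consist of these sets. The number of signs is $\sum_{j<r}16^j\leq D$.

The derivatives $\tau_J'$ are orthogonal Haar functions, of absolute value $1/(2\sqrt r)$ on $J$. Thus $\int_0^D(F_\sigma')^2=D/4$, and the graph of $F_\sigma$ has length at most $3D/2$. Every site in $\partial_wA_\sigma$ or $\partial_w(B\setminus A_\sigma)$ lies within distance $w$ of this graph or of the boundary of the square. Since $w\leq D$, there are at most $\kappa wD$ such sites.

We now choose the signs one level at a time. Let $F_j$ be the sum of the signed tents of levels below $j$. For $J$ of level $j$, define its core by
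\[
 T_J=\{(x,y)\in\Z^2:x\text{ is in the middle half of }J,\ |y-F_j(x)|\leq a_j/4\}.
\]
Set $\sigma_J=1$ if $\zeta(T_J)\geq0$, and $\sigma_J=-1$ otherwise. All cores lie in $B$, because $\sum_ja_j<D/3$. Their sizes satisfy
\begin{equation}\label{eq:core}
 |T_J|\geq\frac{D_j}2\cdot\frac{a_j}4=\frac{D_j^2}{32\sqrt r}.
\end{equation}

On the middle half of $J$, the tent $\tau_J$ is at least $a_j/2$. The heights of all later levels sum to at most $a_j/15$. Above these abscissas, the final graph and all later cores therefore stay at vertical distance at least $a_j/2-a_j/15>a_j/4$ from $F_j$, on the side specified by $\sigma_J$. It follows that the cores are pairwise disjoint. It also follows that $T_J\subset A_\sigma$ when $\sigma_J=1$, and $T_J\cap A_\sigma=\emptyset$ when $\sigma_J=-1$.

The event that the procedure chooses a given sign sequence depends only on the variables in the cores of that sequence. Variables outside the chosen cores thus contribute zero to $\E\zeta(A_\sigma)$. Each core is determined by earlier cores and contains only unexamined variables, so~\eqref{eq:khintchine} applies to it conditionally. By~\eqref{eq:core},
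\[
 \E\zeta(A_\sigma)=\sum_J\E\max\{\zeta(T_J),0\}\geq\sum_{j<r}\frac D{D_j}\,cD_jr^{-1/4}=cDr^{3/4}.\qedhere
\]
\end{proof}

\subsection{Completion of the width theorems}\label{sec:completion}
An interval supplies the required fluctuation on a chain, and the rough boundary supplies it in the plane.

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
For $d=1$, let $B$ be an interval of $D=\lfloor c_1\delta^{-2/3}\rfloor$ sites, with $0<c_1\leq1$, and take $\mathcal A=\{\emptyset,B\}$. Proposition~\ref{prop:rigid} (two transmissions) and~\eqref{eq:khintchine} give $c\sqrt D\leq\kappa w+\kappa\delta D^2$. Since $\delta D^2\leq c_1^{3/2}\sqrt D$, a small constant $c_1$ yields $w\geq c\delta^{-1/3}$.

For $d=2$, let $r$ be the largest integer for which $D=256^r$ satisfies $\delta D^3\leq1$. For small $\delta$, we have $r\geq c\ln(1/\delta)$, and the square fits in the torus. If $w>D$, the claim already holds. Otherwise use the family from Lemma~\ref{lem:rough} (rough boundaries); passing to the torus cannot enlarge its layers. Proposition~\ref{prop:rigid} gives
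\[
 cDr^{3/4}\leq\kappa wD+3D\ln2+\kappa\delta D^4+8.
\]
Because $w\geq1$ and $\delta D^4\leq D$, we conclude that $w\geq cr^{3/4}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}(b)]
The middle inequality in~\eqref{eq:gaplaw} is monotonicity in the rate.

We next prove the first inequality. For $d\geq3$, it follows from Proposition~\ref{prop:plotkin} (local Plotkin bound) at rate $C/2$. Let $d\leq2$ and $\delta=e^{-\kappa_1\phi_d(w)}$, with $\kappa_1\geq3$ and $w$ large. Suppose that $P_d(C-\delta,w)\leq\delta$. On arbitrarily large tori there are then codes with rate at least $C-\delta$ and $P_{\mathrm{bit}}\leq2\delta$. With $h_2$ the binary entropy in bits, data processing and Fano's inequality give
\[
 n\ln2\geq H(\mathbf X)\geq k\,(1-h_2(2\delta))\ln2.
\]
Hence $k\leq2n$ and $H(\mathbf X)\geq(C-\sqrt\delta)n$. Re-encode the decoded message to obtain $\hat{\mathbf X}$. A wrong message bit affects at most $\nu$ sites, so
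\[
 \sum_z\Pr\{\hat X_z\ne X_z\}\leq4\nu\delta n\leq\sqrt\delta\,n.
\]
By Lemma~\ref{lem:local}, Theorem~\ref{thm:converse} applies with $2w$ and $\sqrt\delta$. It gives $2w\geq cw^{\kappa_1/6}$ for $d=1$, and $2w\geq c(\kappa_1/2)^{3/4}w$ for $d=2$. Both are false when $\kappa_1$ is a sufficiently large constant and $w$ is large.

For the last inequality, add $\lceil\delta n/\ln2\rceil$ message bits that the encoder ignores. This shows that
\begin{equation}\label{eq:padding}
 P_d(C,w)\leq P_d(C-\delta,w)+\delta/C\qquad(0<\delta<C).
\end{equation}
Let $d\geq2$. There is a $c_1>0$ such that $P_d(C-e^{-c_1\phi_d(w)},w)\leq e^{-E_*\nu/2}$ for all large $w$. Indeed, otherwise we could choose $w_1<w_2<\cdots$ so that this bound fails at $w_j$ with $c_1=1/j$, and $\delta_{w_j}=e^{-\phi_d(w_j)/j}\leq C/2$. Setting $\delta_w=C/2$ at other widths would contradict part~(a). Now apply~\eqref{eq:padding} with $\delta=e^{-c_1\phi_d(w)}$.

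For $d=1$, take $\delta=w^{-1/3}$ and use independent random block codes of length $w$ with $\lceil(C-\delta/2)w/\ln2\rceil$ message bits. Proposition~\ref{prop:harmonic} gives $E(\rho)\geq\rho C-\rho^2C^2/E_*$. Gallager's random-coding bound, with $\rho$ a small multiple of $\delta$, gives error at most $2e^{-c\delta^2w}$. By~\eqref{eq:padding}, $P_1(C,w)\leq\kappa w^{-1/3}$.
\end{proof}

\begin{remark}[Coupled LDPC and MN codes]\label{rem:mn}
Consider any graph from the two-dimensional ensembles of~\cite{Kasai2026}, with offsets $K_w$ and $M=m^2$ transmitted variables per position. Lay out each position as a square of side $m$. An MN code has fewer punctured than transmitted variables, so at most one is needed per site. Count shortened variables as sites constrained to zero, which changes the rate by a vanishing amount on large tori. By Lemma~\ref{lem:local}, a uniform codeword is $(2w+1)m$-local. On a large torus, gap $\delta$ and bit-erasure probability $\delta$ therefore require
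\[
 M(2w+1)^2\geq c\,(\ln(1/\delta))^{3/2}
\]
for small $\delta$, whatever the degrees and the decoder.
\end{remark}

\section{Discussion}\label{sec:discussion}
Dimension changes the limits of spatial coupling twice. From one dimension to two, the exponent per constraint length stops depending on the rate and takes its zero-rate value $\frac12\ln(1/Z)$. From two dimensions to three, the constraint length needed for gap and error $\delta$ falls from order $(\ln(1/\delta))^{3/2}$ to order $\ln(1/\delta)$. The latter order is already necessary at any fixed positive rate, so in dimension three the approach to capacity costs at most a constant factor.

The constants in Theorem~\ref{thm:gap}(b) are not evaluated, and our proof of that theorem needs a finite output alphabet. The exact exponent uses channel symmetry, both in the harmonic bound and in expurgation by linearity. It remains open whether translation-invariant encoders attain the same bounds. The main algorithmic question is how much of the gain survives under belief propagation, or under any decoder whose cost is polynomial in the constraint length on channels other than the BEC.

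\end{document}
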